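\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vinf}{v_\infty}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hk}{\hat{k}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Optimal trajectories for gravitational waves from hyperbolic encounters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We investigate which hyperbolic encounters of black holes give the strongest signal in a gravitational wave (GW) detector. Earlier work maximized the peak strain and concluded that, for given masses, the most eccentric orbit is the most favorable. That growth comes from a constant term in the strain, which cannot be measured. Working with the spectrum instead, we prove that under a limit on the relative speed the optimal eccentricity never exceeds $1+\sqrt3$, whatever the masses, the inclination and the noise curve. The constant is sharp, and is approached for light black holes. For heavy ones the optimum is a parabola. We also show that the signal strictly decreases with the eccentricity when the periapsis frequency is tuned to the detector, and that the globally optimal mass lies above the bound previously derived from this tuning. The results are obtained analytically, for Newtonian orbits and quadrupole emission.
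\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Two compact objects passing each other on an open orbit emit a burst of gravitational waves (GWs) \cite{Turner}. These bursts are studied as targets for interferometers and pulsar timing arrays (see, e.g., \cite{Mukherjee,Dandapat,Esser,Cao}) and, in the case of light primordial black holes (BHs), for resonant cavities \cite{Barrau}. To know how far an instrument can see such events, one must first know which trajectory is the loudest.\\

Teuscher, Barrau and Martineau \cite{Teuscher} formulated this question as an optimization problem, using Newtonian dynamics and the quadrupole formula. They set the angular velocity at periapsis $\w_p$ equal to the frequency of the detector, imposed a speed limit, and maximized the peak strain along the orbital axis. Their result has two parts. If the masses are free, the best orbit is a parabola with the largest allowed mass. If the total mass $M$ is given, the best orbit has the largest allowed eccentricity $e$, which diverges like $1/M$ for light BHs. These orbits were then used in \cite{Barrau} to estimate the reach of haloscopes.

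A detector, however, responds to the Fourier components of the strain within its band. These are known in closed form, in terms of Bessel functions of imaginary order \cite{DeVittori12,GarciaBellido,Grobner}, and so is their parabolic limit \cite{Berry,Grobner}. Signal-to-noise ratios have been evaluated numerically for particular instruments and families of orbits \cite{Mukherjee,Dandapat,Esser}. At zero frequency the spectrum reduces to the linear memory, which peaks at $e=\sqrt2$ for a given velocity at infinity \cite{DeVittori14}. We are not aware of a result constraining the optimal orbit at all frequencies. The difficulty is that the order and the argument of the Bessel functions both vary with the orbit, and both diverge on a parabola.\\

The purpose of this article is to obtain such a result. We prove that, for given masses and periapsis speed, an orbit with $e>1+\sqrt3$ is weaker \emph{at every frequency} than the orbit with $e=1+\sqrt3$. This bounds the optimal eccentricity for all detectors at once, and the bound cannot be lowered. The second part of the result of \cite{Teuscher} is therefore reversed for the measurable signal, and the orbit we find is louder than the one selected there by a factor growing like $1/M$. The first part is confirmed as far as the shape of the orbit is concerned, but with a larger mass.\\

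Section \ref{sec:generalities} introduces the observable and recalls how it is computed. The optimization is carried out in section \ref{sec:main}. The inequalities on which it rests are proven in the two appendices. We set $c=1$ unless it is written explicitly.

\section{Generalities about the observable signal}
\label{sec:generalities}

\subsection{Preliminaries}
\label{sub:prelim}

We keep the notations of \cite{Teuscher}. The bodies have total mass $M$ and reduced mass $\mu$, $\kappa\equiv GM$, and $R$ is the distance to the observer. The orbit lies in the $(x,y)$ plane, with its periapsis on the $x$ axis at distance $r_p$. The relative speed is $v_p=r_p\w_p$ at periapsis and $\vinf$ at infinity. The following functions of $e$ will be used throughout:
\begin{equation}
\label{eq:defs}
\beta\equiv\sqrt{e^2-1},\quad \theta\equiv\arctan\beta,\quad \lambda\equiv\sqrt{\frac{e-1}{e+1}},\quad
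q\equiv\frac{e^2-2}{2\beta^2},\quad j\equiv\frac{e^2}{2(1+e)^2},\quad W\equiv\frac{\lambda^2\beta}{e^2}.
\end{equation}
They satisfy $\lambda^2(1-q)=j<1/2$. Newtonian dynamics gives $v_p^2=\kappa(1+e)/r_p$ and $\vinf=\lambda v_p$. A GW pulsation $\w>0$ can be made dimensionless in three convenient ways:
\begin{equation}
\label{eq:freqs}
\nu\equiv\frac{\kappa\w}{\vinf^3},\qquad z\equiv\nu\beta,\qquad
\Omega\equiv\frac{\w}{\w_p}=\lambda^2z=\frac{(1+e)\kappa\w}{v_p^3}.
\end{equation}

The quantity maximized in \cite{Teuscher} is $\mathfrak h=(h_+^2+h_\times^2)^{1/2}$, taken at periapsis and on the orbital axis. It can be rewritten as
\begin{equation}
\label{eq:offset}
\mathfrak h_p=\frac{2G\mu(\kappa\w_p)^{2/3}}{R}\,\frac{e+2}{(e+1)^{1/3}}
=\frac{2G\mu}{R}\left(\vinf^2+\frac{3\kappa}{r_p}\right).
\end{equation}
At fixed $\w_p$ the second term decreases like $(1+e)^{-1/3}$, so all the growth with $e$ comes from the first one. But $2G\mu\vinf^2/R$ is the value that $\mathfrak h$ already has in the infinite past, and it would be present for two bodies that do not interact. It is the familiar non-radiative part of scattering waveforms (see, e.g., \cite{Jakobsen}), and a constant strain exerts no tidal force. We therefore consider
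\begin{equation}
\label{eq:defH}
\cH^2(\w)\equiv\sum_{s=+,\times}\left|\int\dot h_s(t)\exp(-i\w t)\,\dd t\right|^2
=\w^2\left(|\tilde h_+|^2+|\tilde h_\times|^2\right),
\end{equation}
which is, up to normalization, the square of the characteristic strain \cite{Moore}.

\subsection{Main features of the spectrum}

\subsubsection{Amplitudes}

We briefly rederive the spectrum in the form needed later. In units where $\kappa=\vinf=1$, one has $\w=\nu$ and the orbit is
\begin{equation}
x=e-\cosh u,\qquad y=\beta\sinh u,\qquad t=e\sinh u-u .
\end{equation}
The quadrupole formula involves $N[Q]\equiv\int\dddot Q\exp(-i\nu t)\,\dd t$ for $Q=x^2,xy,y^2$. As a function of $u$, the integrand is analytic and decays in the strip $-\theta<\mathrm{Im}\,u\leqslant0$. We move the contour below the real axis, where $\exp(-i\nu t)$ decays doubly exponentially, and integrate twice by parts:
\begin{equation}
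N[Q]=-\nu^2\left\langle\frac{\dd Q}{\dd u}\right\rangle,\qquad
\langle F\rangle\equiv\int F(u)\exp(-i\nu t)\,\dd u .
\end{equation}
These last integrals can be taken along any horizontal line with $-\pi/2\leqslant\mathrm{Im}\,u<0$. The line $\mathrm{Im}\,u=-\pi/2$ gives
\begin{equation}
\label{eq:defk}
k\equiv\langle1\rangle=2\exp(\pi\nu/2)\,K_{i\nu}(\nu e).
\end{equation}
From now on \emph{a prime denotes $e\,\partial/\partial e$ at fixed $\nu$}, and $\rho\equiv-k'/k$. Bessel's equation reads
\begin{equation}
\label{eq:riccati}
k''=z^2k,\qquad\text{i.e.}\qquad\rho'=\rho^2-z^2 .
\end{equation}
Since $\langle\dd t/\dd u\rangle=0$, we have $\langle\cosh u\rangle=k/e$. Moreover $\langle F\sinh u\rangle=i\langle F\rangle'/(\nu e)$ when $F$ does not depend on $e$. Hence
\begin{equation}
\langle\sinh u\rangle=-\frac{ik\rho}{\nu e},\qquad
\langle\sinh u\cosh u\rangle=-\frac{ik(\rho+1)}{\nu e^2},\qquad
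\langle\sinh^2u\rangle=-\frac{k(\rho+z^2)}{\nu^2e^2}.
\end{equation}
Restoring the units brings a factor $\vinf^2=\lambda^2v_p^2$, and we obtain
\begin{equation}
N[xy]=-2v_p^2A,\qquad N[y^2-x^2]=4iv_p^2B,\qquad N[x^2+y^2]=2iv_p^2C .
\end{equation}
With $\hk\equiv k/\lambda$ and $\hr\equiv\lambda^2\rho$, the three real amplitudes are
\begin{subequations}
\label{eq:ABC}
\begin{align}
A&=Wk\,(\rho+z^2)=\frac{1+e}{e^2}\,\hk\,(\Omega^2+\lambda^2\hr),\\
B&=Wkz\,(\rho+q)=\frac{1+e}{e^2}\,\hk\,\Omega\,(\hr+\lambda^2-j),\\
C&=\lambda^2\nu k=\frac{\hk\,\Omega}{1+e}.
\end{align}
\end{subequations}
They correspond to the three terms in Eq.~(14) of \cite{Grobner}. Appendix \ref{appx:bessel} shows that $k>0$ and
\begin{equation}
\label{eq:rhobounds}
\max(z,\sqrt z)<\rho\leqslant z+1-q,\qquad\text{so that}\qquad\Omega\leqslant\hr\leqslant\Omega+j .
\end{equation}

\subsubsection{Line of sight}
\label{ssub:sight}

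Let the observer be at inclination $\iota$ from the orbital axis and at azimuth $\psi$ from the periapsis, and let $p\equiv(1+\cos^2\iota)/2$. The transverse-traceless projection gives
\begin{equation}
\label{eq:Hdir}
\cH^2=\left(\frac{4G\mu v_p^2}{R}\right)^2\left[\left(pB\cos2\psi+\tfrac14C\sin^2\iota\right)^2+p^2A^2\sin^22\psi
+\cos^2\iota\left(A^2\cos^22\psi+B^2\sin^22\psi\right)\right].
\end{equation}
We denote by a bar the quadratic mean over $\psi$:
\begin{equation}
\label{eq:Hbar}
\bar\cH^2=\left(\frac{4G\mu v_p^2}{R}\right)^2f_\iota\,S(e,\Omega),\qquad S\equiv A^2+B^2+\chi C^2,
\end{equation}
where $f_\iota\equiv(1+6\cos^2\iota+\cos^4\iota)/8$ and $\chi\equiv\sin^4\iota/(16f_\iota)\in[0,1/2]$. On the orbital axis, the case treated in \cite{Teuscher}, $f_\iota=1$, $\chi=0$ and $\bar\cH=\cH$.

\subsubsection{Response of the detector}

We describe an instrument by a finite, non-zero, positive measure $\dd\cW(\w)$ on $\w>0$, and take as figure of merit
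\begin{equation}
\label{eq:Xi}
\Xi\equiv\int\bar\cH^2(\w)\,\dd\cW(\w).
\end{equation}
For $\dd\cW\propto\dd\w/(\w^2S_n)$, where $S_n$ is the noise spectral density, $\Xi$ is the squared matched-filter signal-to-noise ratio \cite{Moore}, averaged over the orientation of the detector.\footnote{This assumes equal sensitivity to the two helicities. The assumption is unnecessary if $\iota$ is averaged over as well.} The mean energy deposited in a resonator has the same form. A narrow-band detector is the case where $\dd\cW$ is concentrated at one pulsation $\w_D$. The duration of the burst is already accounted for in \eqref{eq:Xi}.

\subsection{The parabolic and low-frequency limits}
\label{sub:limits}

We shall need the elementary inequalities $3\sin\theta/(2+\cos\theta)\leqslant\theta\leqslant2\tan(\theta/2)$, both checked by differentiation. Since $\cos\theta=1/e$, they read
\begin{equation}
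\label{eq:gbounds}
\lambda^2\leqslant g\leqslant\frac{2(e-1)}{2e+1},\qquad g\equiv1-\frac\theta\beta .
\end{equation}
On the line $u=s-i\theta$ one has $|\exp(-i\nu t)|=\exp[-zg-z(\cosh s-1)]$ and $|e\sinh u|\leqslant\beta+e|\sinh s|$. Using $zg\geqslant\Omega$ and $\cosh s-1\geqslant s^2/2$, we find
\begin{equation}
\label{eq:kbound}
\hk\leqslant\sqrt{\frac{2\pi}{\Omega}}\exp(-\Omega),\qquad
Wk\rho\leqslant(e-1)\left(1+\sqrt{2\pi\Omega}\right)\exp(-\Omega).
\end{equation}

To take $e\to1$ at fixed $\Omega$, we set $u=\lambda\tau$, so that $\nu t\to\Omega(\tau+\tau^3/12)$. Dominated convergence on the same line gives the known parabolic limit \cite{Berry,Grobner},
\begin{equation}
\label{eq:parabola}
\hk\to\frac4{\sqrt3}K_{1/3}\!\left(\frac{4\Omega}3\right),\qquad
\hk\hr\to\frac{4\Omega}{\sqrt3}K_{2/3}\!\left(\frac{4\Omega}3\right),
\end{equation}
locally uniformly in $\Omega>0$. The second form of each of Eqs.~\eqref{eq:ABC} thus holds at $e=1$.

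When $\Omega\to0$, Eqs.~\eqref{eq:rhobounds} and \eqref{eq:kbound} show that $A-Wk\rho$, $B$ and $C$ vanish uniformly in $e$. For $e>1$ the small-argument behavior of \eqref{eq:defk} gives $k\rho\to2$, locally uniformly, while near $e=1$ the product $Wk\rho$ is uniformly small by \eqref{eq:kbound}. Therefore $S$ is continuous on $\{e\geqslant1,\ \Omega\geqslant0\}$, is bounded when $e$ is bounded, and
\begin{equation}
\label{eq:ZFL}
S(e,0)=4W^2=\frac{4(e-1)^3}{e^4(e+1)} .
\end{equation}
This is the linear memory \cite{Turner,DeVittori14}, expressed at fixed $v_p$. Since
\begin{equation}
\label{eq:dW}
\beta^2\frac{\dd\ln W}{\dd e}=2-e+\frac2e ,
\end{equation}
it increases up to
\begin{equation}
e_*\equiv1+\sqrt3
\end{equation}
and decreases afterwards, with $2W(e_*)=(2\sqrt3-3)^{3/2}\approx0.316$.

\section{Searching the parameter space}
\label{sec:main}

This section first describes how the spectrum varies with the eccentricity. The optimal orbits are then deduced, for free masses and for given masses. The hypotheses are reviewed at the end.

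\subsection{Physical bounds}

As in \cite{Teuscher}, we impose a speed limit
\begin{equation}
\label{eq:speed}
v_p\leqslant\eps<1,
\end{equation}
where $\eps$ should be small for the Newtonian description to be accurate. The no-merger condition of \cite{Teuscher} follows, because $r_p=\kappa(1+e)/v_p^2>2\kappa$.

Ref.~\cite{Teuscher} further requires $\w_p=\w_D$. We call such orbits \emph{tuned}. By \eqref{eq:freqs} they satisfy
\begin{equation}
\label{eq:tuned}
1+e\leqslant\frac{2M_D}{M},\qquad M_D\equiv\frac{\eps^3c^3}{2G\w_D},
\end{equation}
and exist only for $M\leqslant M_D$. A burst has a broad spectrum, so we do not impose this condition. All orbits obeying \eqref{eq:speed} compete in the optimization.

\subsection{Dependence on the eccentricity}
\label{sub:laws}

Let the masses, the inclination and the pulsation $\w>0$ be fixed. We prove in appendix \ref{appx:laws} that \emph{$\dd\bar\cH/\dd e<0$, for $e>1$, in each of the following situations:}
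\begin{enumerate}
\item[(i)] \emph{at fixed $v_p$, if $e\geqslant1+\sqrt3$, whatever the frequency;}
\item[(ii)] \emph{at fixed $v_p$, if $\w\geqslant\w_p$, whatever the eccentricity;}
\item[(iii)] \emph{at fixed $\w_p=\w$, whatever the eccentricity;}
\item[(iv)] \emph{at fixed $\vinf$, if $e\geqslant2$, whatever the frequency.}
\end{enumerate}

Property (i) is the central one. Its threshold cannot be lowered, since the low-frequency limit \eqref{eq:ZFL} increases for $e<e_*$. Property (iii) concerns exactly the family of orbits studied in \cite{Teuscher,Barrau}. It shows that \emph{among tuned orbits of given masses, the parabola is the loudest at $\w_D$ and the most eccentric orbit is the faintest}, for every inclination. The ordering given by $\mathfrak h_p$ is entirely reversed.

\subsection{Globally maximal signal}
\label{sub:global}

Consider a narrow-band detector, and let $M$ vary at fixed mass ratio. We use $(v_p,e,\Omega)$ as independent variables. Eliminating $\kappa$ with \eqref{eq:freqs} gives
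\begin{equation}
\bar\cH(\w_D)=\frac{4\mu}{M}\,\frac{v_p^5}{R\,\w_D}\sqrt{f_\iota\,\cG(e,\Omega)},\qquad
\cG\equiv\frac{\Omega^2S}{(1+e)^2}.
\end{equation}
The optimum has $v_p=\eps$ and, if the mass ratio is free, equal masses. It remains to maximize $\cG$.

Suppose first $\Omega\leqslant1$, and let $k_0\equiv\sqrt{2\pi}\exp(-1)$. Eq.~\eqref{eq:kbound} gives $\Omega^2\hk\leqslant k_0$ and $\Omega\hk\leqslant2k_0$. With \eqref{eq:rhobounds} and $1+2\lambda^2\leqslant e$, this yields
\begin{equation}
\Omega\hk\,(\Omega^2+\lambda^2\hr)\leqslant ek_0,\qquad
\Omega^2\hk\,|\hr+\lambda^2-j|\leqslant ek_0,\qquad
\frac{\Omega C}{1+e}\leqslant\frac{k_0}4 .
\end{equation}
Consequently
\begin{equation}
\label{eq:Glow}
\cG(e,\Omega)\leqslant\left(2+\tfrac1{32}\right)k_0^2<1.73\qquad(\Omega\leqslant1).
\end{equation}

On the parabola we use the standard bounds $[1-5/(72\xi)]K_{1/2}(\xi)\leqslant K_{1/3}(\xi)\leqslant K_{1/2}(\xi)\leqslant K_{2/3}(\xi)$, where $K_{1/2}(\xi)=\sqrt{\pi/(2\xi)}\exp(-\xi)$ (\S10.37 and \S10.40(ii) of \cite{DLMF}). They give
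\begin{equation}
\label{eq:Gpar}
\cG(1,2)\geqslant64\pi\exp\!\left(-\tfrac{16}3\right)\left[\left(\tfrac{187}{192}\right)^2+\left(\tfrac{15}{16}\right)^2\right]>1.77 .
\end{equation}
The function $\cG(1,\Omega)$ vanishes as $\Omega\to0$ and $\Omega\to\infty$. It thus has a maximum, which exceeds \eqref{eq:Glow}.

Finally, take $e>1$ and $\Omega>1$, and lower $e$ at fixed $M$ and $v_p$. By property (ii), $\cG$ strictly increases until either $e=1$ or $\Omega=1$. In both cases the starting value is below the maximum of $\cG(1,\Omega)$. We have thus shown that \emph{the loudest encounter at a given frequency is a parabola with $v_p=\eps$, and its mass $M=\Omega M_D$ is strictly larger than $M_D$.}

The mass can be located more closely on the orbital axis. There, $0<\hr-1/8\leqslant\Omega$ and $K_{1/3}\leqslant K_{1/2}$ give $\cG(1,\Omega)\leqslant4\pi\Omega^5\exp(-8\Omega/3)$ for $\Omega\geqslant1$. This majorant has a single maximum, at $\Omega=15/8$, where it is below $1.97$. It is below $1.76$ at $\Omega=1.5$ and at $\Omega=2.3$. Comparison with \eqref{eq:Gpar} yields
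\begin{equation}
\label{eq:globalopt}
1.5<\frac{M^{\rm opt}}{M_D}<2.3,\qquad
1.33<\cH^{\rm opt}\left(\frac{4\mu}{M}\,\frac{\eps^5c}{R\,\w_D}\right)^{-1}<1.41 .
\end{equation}
Hence $M_D$ limits the masses that can be tuned, but not those that can be observed.

\subsection{Maximal signal for given masses}
\label{sub:fixedmass}

We now fix the masses and let the detector be arbitrary. By property (i), replacing any $e>e_*$ by $e_*$ at fixed $v_p$ increases the integrand of \eqref{eq:Xi} at every frequency. It also preserves \eqref{eq:speed}. The search can therefore be restricted to $e\leqslant e_*$, where
\begin{equation}
\label{eq:Xicompact}
\frac{\Xi}{\mu^2}\propto\int v_p^4\;S\!\left(e,\frac{(1+e)\kappa\w}{v_p^3}\right)\dd\cW(\w).
\end{equation}
Since $S$ is bounded and continuous, dominated convergence shows that this expression is jointly continuous in $\kappa\geqslant0$ and $(v_p,e)\in[0,\eps]\times[1,e_*]$, with the value zero at $v_p=0$. We conclude that \emph{for any masses, inclination, speed limit and detector, an optimal orbit exists, and every optimal orbit satisfies}
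\begin{equation}
\label{eq:mainbound}
e\leqslant1+\sqrt3 .
\end{equation}
Equivalently, its deflection angle $2\arcsin(1/e)$ is at least $42.9^\circ$. The optimum can be found exactly at both ends of the mass range.

\subsubsection{Light black holes}

At $\kappa=0$, the right-hand side of \eqref{eq:Xicompact} is proportional to $v_p^4W^2$, whose only maximum is $(\eps,e_*)$. By joint continuity and compactness, \emph{the optimal orbits tend to $v_p=\eps$ and $e=1+\sqrt3$ when $M\to0$}. The bound \eqref{eq:mainbound} is thus sharp for each detector separately. On the orbital axis,
\begin{equation}
\label{eq:light}
\cH^{\rm opt}\underset{M\to0}{\sim}4\,(2\sqrt3-3)^{3/2}\,\frac{G\mu\eps^2}{Rc^2}\approx1.26\,\frac{G\mu\eps^2}{Rc^2}.
\end{equation}

Let us compare this with the orbit selected in \cite{Teuscher}, which has $v_p=\eps$, $\Omega=1$ and $1+e=2M_D/M$. When $M\to0$ one has $\nu\to0$ and $\nu e\to1$, so that $eA\to2K_0(1)+2K_1(1)$ and $eB\to K_0(1)+2K_1(1)$. This gives $\sqrt S\approx2.61/e$ on the axis. The ratio of the two amplitudes at $\w_D$ is therefore asymptotically
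\begin{equation}
\label{eq:gain}
\frac{\cH^{\rm opt}}{\cH^{\text{\cite{Teuscher}}}}\approx0.12\,\frac{\eps^3c^3}{GM\w_D}
\approx2.5\times10^4\left(\frac{\eps}{0.1}\right)^3\left(\frac{10^{-12}M_\odot}{M}\right)\left(\frac{10^9\,\mathrm{s}^{-1}}{\w_D}\right).
\end{equation}

The reason for this gain is simple. Light bodies that are both fast and tuned pass far from each other, and are deflected only by an angle of order $1/e$. Bringing them closer at the same speed moves the peak of the spectrum above the band, but the larger deflection raises the memory plateau that remains inside it. That a source radiating above the band can be seen through its memory was pointed out in \cite{McNeill}. Here this turns out to be the best possible configuration. At fixed mass ratio, the amplitude scales like $M^2$ for the most eccentric tuned orbit, like $M^{5/3}$ for the tuned parabola, and like $M$ for the optimum.

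\subsubsection{Heavy black holes}

Suppose now that $\kappa\w\geqslant\eps^3/2$ throughout the band, which for a narrow band means $M\geqslant M_D$. Every allowed orbit then has $\Omega\geqslant1$, and property (ii) forces $e=1$. To determine $v_p$, we apply the Bessel recurrence relations to \eqref{eq:parabola}:
\begin{equation}
\frac{\dd\ln\hk}{\dd\ln\Omega}=-\frac13-\frac43\hr,\qquad
\frac{\dd\hr}{\dd\ln\Omega}=\frac43(\hr^2-\Omega^2)+\frac23\hr\leqslant\hr .
\end{equation}
The last step uses $\Omega\leqslant\hr\leqslant\Omega+1/8$. Since $v_p^2\propto\Omega^{-2/3}$, the logarithmic derivatives of $v_p^2A$, $v_p^2B$ and $v_p^2C$ with respect to $\ln\Omega$ are at most $1-\frac43\hr$, $\frac87-\frac43\hr$ and $-\frac43\hr$. All three are negative, so the signal increases with $v_p$. Hence \emph{in this mass range the unique optimal orbit is the parabola with $v_p=\eps$.}

\subsection{Relaxing some hypotheses}

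We finally go through the assumptions made above.
\begin{enumerate}
\item Choosing the best line of sight instead of averaging over $\psi$. As $|\cos\iota|\leqslant p$, the triangle inequality bounds the square root of the bracket in \eqref{eq:Hdir} by $p\sqrt{A^2+B^2}+\frac14C\sin^2\iota$. If $C\leqslant2A$, this is at most $\sqrt{A^2+B^2}$, the value on the axis. Now \eqref{eq:ABC} and \eqref{eq:rhobounds} give $C/A\leqslant\min(e^2/\beta^2,\,2j/\Omega)$. The axis is therefore the loudest direction whenever $e\geqslant\sqrt2$ or $\w\geqslant\w_p$. In particular, \eqref{eq:mainbound} still holds if the direction is optimized together with the orbit.

\item Fixing $\vinf$ instead of limiting $v_p$. This is natural in a cluster of known velocity dispersion. By property (iv), any orbit with $e>2$ is weaker at all frequencies than the one with $e=2$. No detector thus favors an impact parameter larger than $\sqrt3\,GM/\vinf^2$. The orbits compared have $v_p\leqslant\sqrt3\,\vinf$, so this statement needs no cutoff $\eps$.

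\item Intermediate masses. We have bounded the optimum but not located it. For a narrow band, property (ii) adds that it is either a parabola or has $\w_p>\w_D$. A tuned hyperbola is never optimal.

\item Dissipation. The radiated energy is of order $G\mu^2v_p^4\w_p$. At $e=e_*$ this is a fraction of order $\eps^5\mu/M$ of $\mu\vinf^2/2$, so the optimum for light BHs stays unbound when $\eps$ is small. A parabolic orbit, on the other hand, ends up captured \cite{Teuscher}, and our formulas describe only its first passage.

\item Relativistic corrections. Our statements are exact for Keplerian orbits and quadrupole emission. The explicit optima saturate \eqref{eq:speed}, and nothing is claimed about the optimum in full general relativity.
\end{enumerate}

\section{Conclusion}

We have reconsidered the search for the loudest hyperbolic encounter, replacing the peak strain by the spectrum that a detector measures. For given masses, the optimal eccentricity is at most $1+\sqrt3$ for every noise curve and every inclination. It tends to this value for light BHs and equals one for heavy BHs. When the mass is free, the best orbit at a given frequency is a parabola, whose mass is about twice the largest tunable one for an observer on the axis.\\

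These findings bear on the estimates of \cite{Barrau}. The highly eccentric orbits considered there are much fainter than their peak strain suggests, and the best signal from light BHs comes from strongly deflected encounters with $\w_p$ far above the band. Such encounters are also rarer than distant ones, so event rates would require a separate study. It would also be useful to know whether a frequency-independent bound like \eqref{eq:mainbound} survives at post-Newtonian order.

\appendix

\section{Estimates on $K_{i\nu}(\nu e)$}
\label{appx:bessel}

Throughout the appendices $e>1$ and $\nu>0$. Note that $z'=ze^2/\beta^2=2(1-q)z$ and $q'>0$. The large-argument expansion of $K_{i\nu}$ (\S10.40 of \cite{DLMF}) gives
\begin{equation}
\label{eq:asym}
\ln k=\frac{\pi\nu}2-\nu e-\frac12\ln\frac{\nu e}{2\pi}+O(1/e)\qquad(e\to\infty).
\end{equation}
It holds uniformly for $\nu$ in a complex neighborhood and $e$ in a sector, so it can be differentiated in both variables.

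\subsection{Bounds on $\rho$}

We prove \eqref{eq:rhobounds} by comparison in the Riccati equation \eqref{eq:riccati}, a usual method for Bessel functions of real order (see, e.g., \cite{Segura}).

The product $kk'$ has derivative $k'^2+z^2k^2>0$ and vanishes at infinity, so it is negative. Hence $k>0$ and $\rho>0$. Likewise $k'^2-z^2k^2$ has derivative $-2zz'k^2<0$, so it is positive. Hence $\rho>z$, and $\rho$ increases with $e$. As $(k^2)'=-2\rho k^2$, it follows that
\begin{equation}
\label{eq:intk}
\int_e^\infty k^2\,\frac{\dd e}{e}\leqslant\frac{k^2}{2\rho}.
\end{equation}

For $z\geqslant1$, $\rho>z$ implies $\rho>\sqrt z$. At a point where $z<1$ and $\rho=\sqrt z$, we would have
\begin{equation}
(\rho-\sqrt z)'\leqslant\sqrt z\left[\sqrt z\,(1-z)-\tfrac12\right]<0 ,
\end{equation}
because $\sqrt z\,(1-z)\leqslant2/(3\sqrt3)$. So $\rho-\sqrt z$ can cross zero only downwards. Being positive at $z=1$, it is positive for all $z<1$.

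Finally, $f\equiv z+1-q$ satisfies $f'<2(1-q)z<f^2-z^2$. If $\rho-f$ were positive somewhere, it would obey $(\rho-f)'>(\rho-f)^2$ from then on and would diverge at a finite $e$, which is impossible.

\subsection{Derivatives with respect to $\nu$}

For any smooth function $\phi(e)$, define
\begin{equation}
Y\equiv\nu\partial_\nu\ln k+\phi\rho+\tfrac12\phi',\qquad
Z\equiv-Y'=\nu\partial_\nu\rho-(\phi\rho)'-\tfrac12\phi''.
\end{equation}
Eq.~\eqref{eq:riccati} implies
\begin{equation}
(\nu\partial_\nu\rho)'-2\rho\,\nu\partial_\nu\rho=-2z^2,\qquad
(\phi\rho)''-2\rho(\phi\rho)'=\phi''\rho-2\phi'z^2-2\phi zz' .
\end{equation}
This determines $(k^2Z)'=k^2(Z'-2\rho Z)$. Since $k^2Z$ vanishes at infinity,
\begin{equation}
\label{eq:Z}
Z=\frac1{k^2}\int_e^\infty\left[\frac{\phi'''}2+2z^2\left(1-\phi'-\frac{e^2}{\beta^2}\phi\right)\right]k^2\,\frac{\dd e}e,
\qquad Y=Y_\infty+\int_e^\infty Z\,\frac{\dd e}e .
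\end{equation}
We make two choices of $\phi$. The first is accurate at low frequency and the second near the parabola.

\paragraph{$\phi=1$.} The bracket in \eqref{eq:Z} equals $-2\nu^2$, so \eqref{eq:intk} gives $Z\geqslant-\nu^2/\rho\geqslant-\nu/\beta$. By \eqref{eq:asym}, $Y_\infty=\pi\nu/2$. As $\dd e/(e\beta)=\dd\theta$, we get $Y\geqslant\nu\theta$. Thus
\begin{equation}
\label{eq:est1}
\nu\partial_\nu\ln k\geqslant-\rho+\nu\theta,\qquad
\nu\partial_\nu\rho\geqslant\rho^2-z^2-\frac{\nu^2}\rho .
\end{equation}

\paragraph{$\phi=g$.} This choice, with $g$ defined in \eqref{eq:gbounds}, is suggested by the Liouville--Green exponent $zg$ \cite{Olver}. Differentiation shows that
\begin{equation}
\label{eq:gode}
g'=1-\frac{e^2}{\beta^2}\,g ,
\end{equation}
so the bracket in \eqref{eq:Z} reduces to $g'''/2$. Since $g=1-\pi/(2e)+O(e^{-2})$, we have $Y_\infty=0$.

To bound the derivatives of $g$, let $\zeta\equiv\sin^2\theta=1-1/e^2$, for which $\zeta'=2(1-\zeta)$. Then $g=\sum_{n\geqslant1}g_n\zeta^n$, and \eqref{eq:gode} gives $g_1=1/3$ and $g_{n+1}=2ng_n/(2n+3)$. Set $a_n\equiv ng_{n+1}$. We have $a_1=14/105$, $a_2=16/105$, and $a_{n+1}/a_n=2(n+1)^2/[n(2n+5)]\leqslant1$ for $n\geqslant2$. Therefore
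\begin{align}
g''&=-2(1-\zeta)\sum_{n\geqslant1}a_n\zeta^{n-1}\geqslant-\frac{32}{105},\\
g'''&=-4(1-\zeta)\sum_{n\geqslant1}n(a_{n+1}-a_n)\zeta^{n-1}\geqslant-\frac8{105\,e^2}.
\end{align}
With \eqref{eq:intk}, the second line gives $Z\geqslant-2/(105e^2\rho)$. As $\rho$ increases, $Y\geqslant-1/(105e^2\rho)$. Moreover, an integration by parts gives
\begin{equation}
Z+\tfrac12g''=\frac1{k^2}\int_e^\infty g''\rho\,k^2\,\frac{\dd e}e\geqslant-\frac{16}{105}>-\frac16 .
\end{equation}
Altogether,
\begin{equation}
\label{eq:est2}
\nu\partial_\nu\ln k\geqslant-g\rho-\frac{g'}2-\frac1{105e^2\rho},\qquad
\nu\partial_\nu\rho\geqslant g(\rho^2-z^2)+g'\rho-\frac16 .
\end{equation}

\section{Monotonicity of the spectrum}
\label{appx:laws}

In this appendix we prove the four properties of section \ref{sub:laws}. By \eqref{eq:freqs}, the derivative along each family of orbits is
\begin{equation}
\label{eq:path}
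\frac{\dd}{\dd e}=\partial_e-\frac{n}{\beta^2}\,\nu\partial_\nu ,
\end{equation}
with $n=3$ at fixed $v_p$, $n=e+2$ at fixed $\w_p$, and $n=0$ at fixed $\vinf$. In all four situations $q>0$ or $\Omega\geqslant1$, so $A$, $B$ and $C$ are positive.

\subsection{Fixed $v_p$ and $e\geqslant1+\sqrt3$}

Let $\delta\equiv\beta^2\,\dd/\dd e$, and
\begin{equation}
m\equiv e-\frac1e-3,\qquad w\equiv2-e+\frac2e,\qquad t_1\equiv\frac{3\theta}\beta,\qquad t_2\equiv t_1-\frac3{\beta^2}.
\end{equation}
By \eqref{eq:gbounds}, $t_1\geqslant9/(2e+1)$, so $t_2>0$ for $e\geqslant e_*$. Inserting \eqref{eq:est1} in \eqref{eq:path}, and using $\rho^2\geqslant z$ in the form $\nu^2/\rho\leqslant z\rho/\beta^2$, we obtain
\begin{equation}
\frac{\delta k}{k}\leqslant-m\rho-t_1z,\qquad
\frac{\delta(k\rho)}k\leqslant-mz^2-t_2z\rho .
\end{equation}
We also have $\delta\ln W=w$, $\delta\ln z=e-3$, $\delta q=e/\beta^2$ and $\delta\ln(\lambda^2\nu)=-1$. Eqs.~\eqref{eq:ABC} then give
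\begin{subequations}
\label{eq:dABC}
\begin{align}
\frac{\delta A}{Wk}&\leqslant w\rho+\left(\frac3e-1\right)z^2-mz^2\rho-t_1z^3-t_2z\rho,\\
\frac{\delta B}{Wkz}&\leqslant b_0+\left(\frac2e-1-mq\right)\rho-mz^2-t_2z\rho-t_1qz,\\
\delta\ln C&\leqslant-1-m\rho-t_1z,
\end{align}
\end{subequations}
where $b_0\equiv(2/e-1)q+e/\beta^2$. Both terms of $b_0$ decrease with $e$, so $b_0\leqslant b_0(e_*)=4/\sqrt3-2<0.31$. It suffices to show that $\delta C$ and $A\,\delta A+B\,\delta B$ are negative.

\paragraph{$e\geqslant10/3$.} Here $m>0$ and $w\leqslant-11/15$. Hence $\delta C<0$ and
\begin{equation}
\frac{A\,\delta A+B\,\delta B}{W^2k^2}\leqslant-\frac{11}{15}\rho(\rho+z^2)+0.31\,z^2\left(\rho+\frac12\right),
\end{equation}
which is negative because $\rho>z$.

\paragraph{$e_*\leqslant e\leqslant10/3$.} Evaluating monotonic functions at the endpoints, one finds
\begin{equation}
w\leqslant0,\quad \frac3e-1<0.1,\quad -m<0.634,\quad 0.422<q<0.451,\quad t_1>1.17,\quad t_2>0.7,
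\end{equation}
and therefore $2/e-1-mq<0.02$. By \eqref{eq:rhobounds}, $z<\rho<z+0.578$. Eqs.~\eqref{eq:dABC} now give $\delta C<0$ and
\begin{equation}
\frac{\delta A}{Wkz}\leqslant0.47z-0.53z^2-0.7\rho<0,\qquad
\frac{\delta B}{Wkz}\leqslant0.33-0.47z .
\end{equation}
Since $A\geqslant Wk\rho$, it follows that
\begin{equation}
\frac{A\,\delta A+B\,\delta B}{W^2k^2z}\leqslant-0.7\rho^2+z(0.8-z)\rho+0.15z .
\end{equation}
Now $z(0.8-z)\leqslant\sqrt z/2\leqslant\rho/2$ and $z\leqslant\rho^2$. The right-hand side is thus at most $-0.05\rho^2$, which proves (i).

\subsection{Fixed $v_p$ or fixed $\w_p$, with $\Omega\geqslant1$}

Define
\begin{equation}
\alpha\equiv\frac1{\lambda^2}\left(\frac1e-\frac{ng}{\beta^2}\right),\qquad
\eta\equiv\frac{\dd\ln\Omega}{\dd e}=\frac{e+2-n}{\beta^2},\qquad
\cD\equiv e(1+e)\frac{\dd}{\dd e}.
\end{equation}
Eq.~\eqref{eq:gode} gives $(ng'-2)/(2\beta^2)=j\alpha-\eta/2$. Inserting \eqref{eq:est2} in \eqref{eq:path}, with $\dd\ln\lambda/\dd e=1/\beta^2$, we find
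\begin{subequations}
\label{eq:hat}
\begin{align}
\frac{\dd\ln\hk}{\dd e}&\leqslant-\alpha(\hr-j)-\frac\eta2+\frac{n}{105e^2(1+e)^2\hr},\\
\frac{\dd\hr}{\dd e}&\leqslant\alpha(\hr^2-2j\hr-\Omega^2)+\eta\hr+\frac n{6(1+e)^2}.
\end{align}
\end{subequations}
For $\Omega\geqslant1$ and $n\leqslant e+2$, the last term of the first line contributes at most $1/70$ to $\cD\ln\hk$. By \eqref{eq:rhobounds},
\begin{equation}
\label{eq:ranges}
\tfrac12\leqslant\hr-j\leqslant\Omega,\qquad-2j\Omega\leqslant\hr^2-2j\hr-\Omega^2\leqslant0 .
\end{equation}
We shall also use
\begin{equation}
\label{eq:algebra}
\frac{\dd\lambda^2}{\dd e}=\frac2{(1+e)^2},\quad
\frac{\dd(\lambda^2-j)}{\dd e}=\frac{e+2}{(1+e)^3},\quad
\Omega^2+\lambda^2\hr\geqslant\frac{2e\,\Omega}{1+e},\quad
\hr+\lambda^2-j\geqslant\frac{e(3e+4)}{2(1+e)^2}.
\end{equation}
Let us factorize $A=FX_A$ and $B=FX_B$, where
\begin{equation}
F\equiv\frac{1+e}{e^2}\,\Omega^2\hk,\qquad X_A\equiv1+\frac{\lambda^2\hr}{\Omega^2},\qquad X_B\equiv\frac{\hr+\lambda^2-j}\Omega .
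\end{equation}

\paragraph{Fixed $v_p$.} Here $n=3$ and $\eta=1/(1+e)$. Eq.~\eqref{eq:gbounds} gives $\alpha\geqslant(2e-1)/[e(2e+1)]$, hence $e(1+e)\alpha\geqslant e-1/3$. From \eqref{eq:hat} and \eqref{eq:ranges},
\begin{equation}
\cD\ln\hk\leqslant-e+\frac16+\frac1{70},\qquad
\frac{\dd\hr}{\dd e}\leqslant\eta\hr+\frac1{2(1+e)^2}.
\end{equation}
Thus $C\propto\hk$ decreases, and $\cD\ln F=e-2+\cD\ln\hk\leqslant-11/6+1/70$. Using \eqref{eq:algebra} and $\hr\leqslant3\Omega/2$,
\begin{equation}
\cD\ln X_A\leqslant\frac{2\hr+\lambda^2/2}{2\Omega}\leqslant\frac74 .
\end{equation}
Similarly, since $\lambda^2-j=(e^2-2)/[2(1+e)^2]$,
\begin{equation}
\Omega\frac{\dd X_B}{\dd e}\leqslant\frac{7+3e-e^2}{2(1+e)^3}\leqslant\frac{3e+6}{2(1+e)^3},
\qquad\text{so}\qquad\cD\ln X_B\leqslant\frac{3e+6}{3e+4}\leqslant\frac97 .
\end{equation}
As $7/4+1/70<11/6$, both $A$ and $B$ decrease. This proves (ii).

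\paragraph{Fixed $\w_p=\w$.} Here $n=e+2$, $\eta=0$, $\Omega=1$ and $v_p^2\propto(1+e)^{2/3}$. Eq.~\eqref{eq:gbounds} gives $\alpha\geqslant-1/[e(2e+1)]$. From \eqref{eq:hat} and \eqref{eq:ranges},
\begin{equation}
\cD\ln\hk\leqslant\frac{1+e}{2e+1}+\frac1{70},\qquad
\frac{\dd\hr}{\dd e}\leqslant\frac{e+5}{6(1+e)^2}.
\end{equation}
We have $\cD\ln(v_p^2F)=-e/3-2+\cD\ln\hk$ and, by \eqref{eq:algebra},
\begin{equation}
\cD\ln X_A\leqslant1+j+\frac{\lambda^2(e+5)}{12}\leqslant1+j+\frac{e-1}4,\qquad
\cD\ln X_B\leqslant\frac{e^2+12e+17}{3(3e+4)} .
\end{equation}
Since $(1+e)/(2e+1)\leqslant\min(2/3,\,1-j)$, these add up to
\begin{subequations}
\begin{align}
\cD\ln(v_p^2A)&\leqslant-\frac e{12}-\frac14+\frac1{70}\leqslant-\frac13+\frac1{70},\\
\cD\ln(v_p^2B)&\leqslant\frac{1-4e-2e^2}{3(3e+4)}+\frac1{70}\leqslant-\frac5{21}+\frac1{70}<0,\\
\cD\ln(v_p^2C)&=-\frac e3+\cD\ln\hk\leqslant\frac13+\frac1{70}.
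\end{align}
\end{subequations}
The last amplitude may increase. However $C/A\leqslant2j<1$ and $\chi\leqslant1/2$, so
\begin{equation}
\frac{\cD(v_p^4S)}{2v_p^4A^2}\leqslant-\frac13+\frac1{70}+\frac12\left(\frac13+\frac1{70}\right)<0 .
\end{equation}
This proves (iii).

\subsection{Fixed $\vinf$ and $e\geqslant2$}

Now $\nu$ is constant and $v_p^2\propto\lambda^{-2}$. The amplitude $C/\lambda^2=\nu k$ decreases. Let $\tilde A\equiv A/\lambda^2$, $\tilde B\equiv B/\lambda^2$ and $V\equiv\beta/e^2$. From $V'=-2qV$, $q'=2(1-q)(1-2q)$ and \eqref{eq:riccati}, and because $1/3\leqslant q<1/2$,
\begin{subequations}
\begin{align}
\frac{\tilde A'}{Vk}&=-2q\rho+(3-6q)z^2-z^2\rho\leqslant-\tfrac23\rho+z^2-z^2\rho,\\
\frac{\tilde B'}{Vkz}&=(2-5q)\rho+2(1-2q)-z^2\leqslant\tfrac13\rho+\tfrac23-z^2 .
\end{align}
\end{subequations}
Using $\rho>z$ in the second step,
\begin{align}
\frac{\tilde A\tilde A'+\tilde B\tilde B'}{V^2k^2}
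&\leqslant-\tfrac23\rho^2(1+z^2)+\left(1+\tfrac q3\right)z^2\rho-2z^4\rho+(1-q)z^4+\tfrac23qz^2\nonumber\\
&\leqslant-\tfrac13\rho^2+z^2\left(\tfrac76-2z^2\right)\rho .
\end{align}
The function $z^{3/2}(7/6-2z^2)$ is maximal at $z=1/2$, where it is smaller than $1/4$. Since $\sqrt z<\rho$, the last line is at most $-\rho^2/12$. This proves (iv).

\end{document}
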